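\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\sgn}{{\rm sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Well-posedness of fKP equations]{An elementary proof of local well-posedness for the fractional Kadomtsev-Petviashvili equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Linares, Pilod and Saut: for $0<\alpha\le2$, the fractional KP-I and KP-II equations are locally well-posed in $X^s(\R^2)$ when $s>2-\frac\alpha4$. The proof covers all such $s$, and non-homogeneous dispersions, at once. It needs no Kato-Ponce or fractional Leibniz estimate, no prior theory of smooth solutions and no Bona-Smith argument.
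\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Cauchy problem
\begin{equation}\label{fKP}
\left\{\begin{array}{l}
u_t+uu_x-D_x^\alpha u_x+\kappa\p_x^{-1}u_{yy}=0,\quad (x,y)\in\R^2,\ t>0,\\
u(\cdot,0)=u_0,
\end{array}\right.
\end{equation}
for a real function $u$. Here $0<\alpha\le2$, the operator $D_x^\alpha$ has symbol $|\xi|^\alpha$, and $\kappa=-1$ (fKP-I) or $\kappa=1$ (fKP-II). The value $\alpha=2$ gives the usual KP equations, and $\alpha=1$ gives the KP version of the Benjamin-Ono equation.

Linares, Pilod and Saut \cite{LPS} proved that \eqref{fKP} is locally well-posed for $s>s_\alpha:=2-\frac\alpha4$ in the space $X^s$ with norm
$$
\|f\|_{X^s}^2=\|(1-\p_x^2)^{s/2}f\|_{L^2}^2+\|\p_x^{-1}f_y\|_{L^2}^2 .
$$
They extended Kenig's work on KP-I \cite{K}, which builds on the short-time Strichartz estimates of Koch and Tzvetkov \cite{KT}. Their proof uses the Kato-Ponce commutator estimate \cite{KP}, the fractional Leibniz rule \cite{KPV}, its bi-parameter version \cite{MPTT}, three interpolation inequalities and a local theory for smooth data. It concludes with a Bona-Smith argument \cite{BS}, which requires further estimates at regularity $s+1$ and rates of convergence in Strichartz norms.

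For KP-I, Molinet, Saut and Tzvetkov \cite{MST} showed that no regularity in $y$ is needed in Kenig's theorem. Their paper still relies on the Kato-Ponce estimate, a smooth theory and the Bona-Smith argument. Frequency envelopes \cite{IT} and nonlinear interpolation \cite{ABITZ} can replace this last argument, but they also call for estimates in a higher norm. Much rougher data can be handled with Fourier restriction norms when the dispersion is strong enough: see \cite{Ha} for fKP-II with $\alpha>\frac43$, \cite{IKT,GM,G} for KP-I, and \cite{SS} for fKP-I with $\alpha>2$.

\medskip
We prove the theorem of \cite{LPS} in full without the tools just listed. Apart from textbook analysis, the only result we quote is van der Corput's lemma. The proof has three parts.

\begin{enumerate}
\item The whole $X^s$ norm is written as $\|\Lambda u\|_{L^2}$, where $\Lambda$ is built from $\p_x^{-1}\p_y$ and finite differences in $x$. The discrete Leibniz formula shows that $\Lambda$ commutes with $u\p_x$ up to a harmless term. This is the only nonlinear estimate.
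\item A refined Strichartz estimate is derived from the free one by the fundamental theorem of calculus. It loses no derivative in $y$, and its right-hand side is a \emph{product} of a weak norm and a strong norm. Hence approximate solutions that converge in $L^2$ and are uniformly bounded converge in the Strichartz norm as well.
\item Galerkin approximations are shown to converge in $C([0,T];X^s)$, even when the datum varies with the order of approximation. This one statement gives both continuity in time and continuity of the flow. No estimate above the level $X^s$ is needed.
\end{enumerate}

Several of the underlying ideas are known. Doubling the order of a finite difference is a classical way to estimate products in Besov spaces (see for instance \cite{NS}). The cancellation in the equation for $\p_x^{-1}u_y$ is used in \cite{K,LPS}. The kernel computation in Lemma \ref{free} goes back to Saut \cite{S}, and our localized form follows the case $\alpha=2$ in \cite{GM}; see also \cite{MST}. Proposition \ref{refined} is a variant of the estimates of \cite{KT,K}, proved in the spirit of the transfer principle \cite[Lemma 2.9]{Tao}; compare \cite{MV}. Part (3) combines Friedrichs' commutator lemma \cite{F} with Kato's idea \cite{Ka} of deducing continuous dependence from the stability of a linear equation. Our contribution is the form given to these ideas, which lets them replace the machinery above.

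Section 2 contains the statement of the theorem and the estimates on which it rests. The theorem is proved in Section 3.

\vspace{0.4cm}
\noindent{\bf Notations.} We write $\|\cdot\|$ for the $L^2(\R^2)$ norm, also for functions with values in a real Hilbert space, and $\|\cdot\|_\infty$ for the $L^\infty(\R^2)$ norm. The Fourier variables are $(\xi,\eta)$, and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. We set
$$
\|f\|_{H^{\sigma,0}}=\|\langle\xi\rangle^\sigma\widehat f\,\|,\qquad \|f\|_W=\|f\|_\infty+\|f_x\|_\infty ,
$$
so that $W$ is the space $W^{1,\infty}_x$ of \cite{LPS}. We abbreviate $L^q(0,T;E)$ by $L^q_TE$ and $C([0,T];E)$ by $C_TE$. Constants may depend on $s$ and on the dispersion; any other dependence is indicated.

Note that $\|f\|_{X^s}=\|\rho\widehat f\,\|$ with $\rho=(\langle\xi\rangle^{2s}+\eta^2/\xi^2)^{1/2}$. For an integer $n\ge2$, let $\Pi_n$ be the Fourier projection onto the bounded set $\{\rho\le n\}$. Then $\Pi_n\to I$ strongly, and $\Pi_nL^2$ consists of smooth functions with all derivatives in $L^2\cap L^\infty$. Since $\langle\xi\rangle\le\rho^{1/s}$, for $s>1$ we have
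\begin{equation}\label{tail}
\|(1-\Pi_n)f\|_{H^{1,0}}\le n^{-1+\frac1s}\|f\|_{X^s}.
\end{equation}

\section{Improved well-posedness}

Let $p$ be a continuous, real, odd function with $|p(\xi)|\lesssim\langle\xi\rangle^{\alpha+1}$. Assume that, for some $\xi_0>0$,
\begin{equation}\label{hyp}
p\ \text{is smooth and}\ |p''(\xi)|\gtrsim|\xi|^{\alpha-1}\quad\text{for }|\xi|\ge\xi_0 .
\end{equation}
Let $A$ be the multiplier with symbol $i(p(\xi)-\kappa\eta^2/\xi)$, and let $U(t)=e^{tA}$. The operator $A$ is skew-adjoint, and it is bounded on each $\Pi_nL^2$. We study
\begin{equation}\label{eq}
u_t=Au-uu_x,\qquad u(0)=u_0,
\end{equation}
which is \eqref{fKP} when $p(\xi)=\xi|\xi|^\alpha$.

By a \emph{solution} on $[0,T]$ we mean a function $u\in C_TL^2\cap L^\infty_TX^s\cap L^1_TW$ that satisfies \eqref{eq} in the sense of distributions. For such functions $Au\in L^\infty_TH^{-3}(\R^2)$ and $uu_x\in L^1_TL^2$. The equation is therefore equivalent to the validity, for every $n$, of
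\begin{equation}\label{proj}
\p_t\Pi_nu=A\Pi_nu-\Pi_n(uu_x),
\end{equation}
understood in time-integrated form in $L^2$.

\begin{theorem}\label{main}
Let $0<\alpha\le2$, $\kappa=\pm1$ and $s>s_\alpha=2-\frac\alpha4$. There is $c\in(0,1)$ with the following property. Let $r\ge0$, $T=c(1+r)^{-2}$ and $B_r=\{f:\|f\|_{X^s}\le r\}$. For every $u_0\in B_r$, problem \eqref{eq} has exactly one solution $u$ on $[0,T]$, and on each shorter interval $[0,T']$. It satisfies
$$
u\in C([0,T];X^s)\cap L^2(0,T;W),
$$
and the map $u_0\mapsto u$ is continuous from $B_r$ to $C([0,T];X^s)$.
\end{theorem}

\begin{remark}
This contains the main theorem of \cite{LPS} (Theorem 4.1 in the first arXiv version). Indeed, the choice $r=\|u_0\|_{X^s}$ gives existence and uniqueness in $C_TX^s\cap L^1_TW$. Given $T'<T$, a slightly larger $r$ gives continuity of the flow on $[0,T']$ in a neighbourhood of $u_0$. The existence time is a nonincreasing function of the norm, as in the proof in \cite{LPS}; the word ``nondecreasing'' in the statement there is a misprint.
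\end{remark}

\begin{remark}
The non-homogeneous symbols of \cite[Theorem 4.3]{LPS} satisfy our assumptions on $p$, so that theorem is included too. It covers the KP versions of the intermediate long wave equation and of the Whitham equation with surface tension.
\end{remark}

\subsection{Commutator estimate}
Let $\tau_hf(x,y)=f(x+h,y)$ and $\delta_h=\tau_h-1$. Iterating the identity $\delta_h(fg)=f\,\delta_hg+(\delta_hf)\,\tau_hg$ gives
\begin{equation}\label{leibniz}
\delta_h^k(fg)=\sum_{j=0}^k\binom kj(\delta_h^jf)\,\tau_{jh}\delta_h^{k-j}g .
\end{equation}
By Plancherel's theorem and a change of scale in $h$,
\begin{equation}\label{planch}
\int_0^\infty h^{-2\sigma}\|\delta_h^kf\|^2\,\frac{dh}h=c_{k,\sigma}\|D_x^\sigma f\|^2,\qquad 0<\sigma<k,
\end{equation}
with $0<c_{k,\sigma}<\infty$. Fix an integer $m>s$ and define
$$
\Lambda f=\Big(f,\ \p_x^{-1}f_y,\ \big(h^{-s}\delta_h^{2m}f\big)_{h>0}\Big),
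$$
a function on $\R^2$ with values in $\R\oplus\R\oplus L^2(\R_+,\frac{dh}h)$. Thus $\Lambda$ is a Fourier multiplier whose vector-valued symbol has norm comparable to $\rho$. In particular $\|\Lambda f\|\sim\|f\|_{X^s}$. Define also the bilinear map
$$
R(f,g)=\Big(0,\ 0,\ \Big(h^{-s}\sum_{j=1}^{2m}\binom{2m}j(\delta_h^jf)\,\tau_{jh}\delta_h^{2m-j}g_x\Big)_{h>0}\Big).
$$
For $u\in W$ and $Z\in L^2$, the product $uZ_x$ means $\p_x(uZ)-u_xZ\in H^{-1,0}$.

\begin{lemma}\label{comm}
Let $f,g,u\in X^s\cap W$ and $Z=\Lambda u$. Then
\begin{gather}
\|R(f,g)\|\lesssim\|f\|_W\|\Lambda g\|+\|g\|_W\|\Lambda f\|,\label{R}\\
\Lambda(uu_x)=uZ_x+R(u,u),\label{id}\\
\|uu_x\|_{H^{s-1,0}}\lesssim\|u\|_W\|u\|_{X^s}.\label{prod}
\end{gather}
\end{lemma}

\begin{proof}
In each term of $R$, one of the two factors carries at least $m$ differences. We put that factor in $L^2$ and the other in $L^\infty$. Since $\|\delta_hf\|_\infty\le h\|f_x\|_\infty$,
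$$
\big\|(\delta_h^jf)\,\tau_{jh}\delta_h^{2m-j}g_x\big\|\lesssim
\begin{cases}
\|\delta_h^mf\|\,\|g_x\|_\infty,& j\ge m,\\
h\|f_x\|_\infty\|\delta_h^mg_x\|,& 1\le j<m.
\end{cases}
$$
Now \eqref{R} follows from \eqref{planch} with $k=m$, taking $\sigma=s$ in the first case and $\sigma=s-1$ in the second.

The first component of \eqref{id} is trivial, and the third is \eqref{leibniz}. With $w=\p_x^{-1}u_y$, the second reads $\frac12\p_y(u^2)=\p_x(uw)-u_xw$. This holds with $u$ replaced by $\Pi_nu$, because $u_y=w_x$. It passes to the limit because $u$, $u_x$ and $w$ belong to $L^2$.

Finally, \eqref{id} and \eqref{R} give
$$
\|uu_x\|_{H^{s-1,0}}\lesssim\|\Lambda(uu_x)\|_{H^{-1,0}}\le\|uZ\|+\|u_xZ\|+\|R(u,u)\|\lesssim\|u\|_W\|Z\|.\qedhere
$$
\end{proof}

\subsection{Linear estimates}
We use van der Corput's lemma in the following form \cite[Chapter VIII, \S1.2]{St}. If $\psi$ and $\chi$ are smooth on $[a,b]$, and $\psi$ is real with $|\psi''|\ge\nu>0$, then
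$$
\Big|\int_a^b\chi e^{i\psi}\Big|\lesssim\nu^{-\frac12}\Big(|\chi(b)|+\int_a^b|\chi'|\Big).
$$
Let $I_1=\{|\xi|<2\}$ and $I_N=\{N\le|\xi|<2N\}$ for $N=2,4,8,\dots$, and let $P_N$ be the Fourier projection onto $I_N\times\R$.

\begin{lemma}\label{free}
For $\phi\in L^2$ and $0<T\le1$,
$$
\|U(t)P_N\phi\|_{L^2_TL^\infty}^2\lesssim C_N\|\phi\|^2,\qquad C_N:=N^{1-\frac\alpha2}\log(2N).
$$
\end{lemma}

\begin{proof}
For fixed $\xi\neq0$, the multiplier $e^{-it\kappa\eta^2/\xi}$ is a Schr\"odinger propagator in $y$. Its explicit kernel shows that, for $t\ne0$, the operator $U(t)P_N$ acts on test functions by convolution with
$$
K_N(t,x,y)=\frac1{2\pi\sqrt{4\pi|t|}}\int_{I_N}|\xi|^{\frac12}e^{-i\frac\pi4\sgn(\kappa t\xi)}\,e^{i(tp(\xi)+\lambda\xi)}\,d\xi,
\qquad\lambda=x+\frac{\kappa y^2}{4t}.
$$
For $0<|t|\le1$ we have
$$
\|K_N(t)\|_\infty\lesssim\min\big(N^{\frac32}|t|^{-\frac12},\ N^{1-\frac\alpha2}|t|^{-1}\big).
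$$
The first bound is trivial, and it implies the second for the finitely many $N\le\max(1,\xi_0)$. For larger $N$, the second bound is van der Corput's lemma on each half of $I_N$, with $\nu\sim|t|N^{\alpha-1}$ by \eqref{hyp}. Splitting the integral at $|t|=N^{-1-\alpha}$, we get $\int_{-1}^1\|K_N(t)\|_\infty\,dt\lesssim C_N$. Hence, for any test function $F$, Young's inequality in time gives
\begin{align*}
\Big\|\int_0^TU(-t)P_NF(t)\,dt\Big\|^2
&\le\int_0^T\!\!\int_0^T\|K_N(t-t')\|_\infty\|F(t)\|_{L^1}\|F(t')\|_{L^1}\,dt\,dt'\\
&\lesssim C_N\|F\|_{L^2_TL^1}^2 .
\end{align*}
The lemma follows by duality.
\end{proof}

\begin{proposition}\label{refined}
Let $0<T\le1$, $v\in C^1([0,T];\Pi_nL^2)$ and $f=v_t-Av$. Then, uniformly in $n$ and $T$,
\begin{equation}\label{str}
\|v\|_{L^2_TW}^2\lesssim\|v\|_{L^\infty_TH^{s_\alpha,0}}\Big(\|v\|_{L^\infty_TH^{s,0}}+\|f\|_{L^1_TH^{s-1,0}}\Big).
\end{equation}
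\end{proposition}

\begin{proof}
Let $g(t')=U(-t')P_Nv(t')$, so that $g'(t')=U(-t')P_Nf(t')$. Fix $t\in[0,T]$. The Lipschitz function $t'\mapsto\|U(t)g(t')\|_\infty^2$ equals $\|P_Nv(t)\|_\infty^2$ at $t'=t$. It is bounded by its mean plus its total variation, so
$$
\|P_Nv(t)\|_\infty^2\le\frac1T\int_0^T\|U(t)g(t')\|_\infty^2\,dt'+2\int_0^T\|U(t)g(t')\|_\infty\|U(t)g'(t')\|_\infty\,dt' .
$$
Integrate in $t$. For each fixed $t'$, use the Cauchy-Schwarz inequality in $t$ and apply Lemma \ref{free} to $g(t')$ and $g'(t')$. This gives
$$
\|P_Nv\|_{L^2_TL^\infty}^2\lesssim C_N\|P_Nv\|_{L^\infty_TL^2}\big(\|P_Nv\|_{L^\infty_TL^2}+\|P_Nf\|_{L^1_TL^2}\big).
$$
The same bound holds for $v_x$ and $f_x$. If $Q$ denotes the right-hand side of \eqref{str}, we obtain
$$
\|P_Nv\|_{L^2_TW}^2\lesssim N^2\,C_N\,N^{-s_\alpha}N^{1-s}\,Q=N^{s_\alpha-s}\log(2N)\,Q,
$$
since $4-\frac\alpha2=2s_\alpha$. Take square roots and sum over dyadic $N$.
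\end{proof}

\subsection{Energy estimate}
The next lemma applies to scalar and vector-valued $z$ alike.

\begin{lemma}\label{energy}
Let $a\in L^1_TW$ be real, and let $z:[0,T]\to\Pi_nL^2$ be absolutely continuous. Assume that
$$
z_t=Az-\Pi_n(az_x+F),\qquad\|F(t)\|\le b(t)\|z(t)\|+g(t),
$$
with nonnegative $b,g\in L^1(0,T)$. Then, for $0\le t\le T$,
$$
\|z(t)\|\le\Big(\|z(0)\|+\int_0^tg\Big)\exp\int_0^t\big(\|a\|_W+b\big).
$$
\end{lemma}

\begin{proof}
Since $A$ is skew-adjoint and $\Pi_nz=z$, an integration by parts gives
$$
\frac12\frac d{dt}\|z\|^2=\frac12\int_{\R^2}a_x|z|^2-\langle F,z\rangle\le\big(\|a\|_W+b\big)\|z\|^2+g\|z\|.
$$
Apply Gronwall's inequality.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{\textit{A priori} estimates}
For $\phi\in B_r$, let $u_n=S_n\phi$ be the solution of
\begin{equation}\label{gal}
\p_tu_n=Au_n-\Pi_n(u_n\p_xu_n),\qquad u_n(0)=\Pi_n\phi .
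\end{equation}
This is an ordinary differential equation in $\Pi_nL^2$, whose vector field is the sum of a bounded linear map and a bounded quadratic one. It conserves $\|u_n\|$, so its solution is global. By \eqref{id}, the function $Z_n=\Lambda u_n$ satisfies
\begin{equation}\label{Zn}
\p_tZ_n=AZ_n-\Pi_n\big(u_n\p_xZ_n+R(u_n,u_n)\big).
\end{equation}

\begin{lemma}\label{apriori}
If $c$ is small enough and $T=c(1+r)^{-2}$, then, uniformly in $n$ and $\phi\in B_r$,
\begin{equation}\label{bounds}
\|u_n\|_{L^\infty_TX^s}+\|u_n\|_{L^2_TW}+\|u_n\p_xu_n\|_{L^1_TH^{s-1,0}}\lesssim r .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<t\le1$ and $\mu=\mu(t)=\int_0^t\|u_n\|_W$. Lemma \ref{energy}, applied to \eqref{Zn} with the bound \eqref{R}, and then \eqref{prod} give
$$
\|u_n\|_{L^\infty_tX^s}\lesssim re^{C\mu},\qquad\|u_n\p_xu_n\|_{L^1_tH^{s-1,0}}\lesssim r\mu e^{C\mu}.
$$
By Proposition \ref{refined}, there is a constant $C_1\ge1$ such that
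$$
\|u_n\|_{L^2_tW}^2\le C_1r^2e^{C_1\mu},\qquad\text{hence}\qquad\mu^2\le C_1tr^2e^{C_1\mu}.
$$
Choose $c<C_1^{-1}e^{-C_1}$. Then $\mu(t)=1$ is impossible for $t\le T$. Since $\mu$ is continuous and $\mu(0)=0$, we have $\mu(T)<1$, and \eqref{bounds} follows.
\end{proof}

From now on $c$ and $T$ are those of Lemma \ref{apriori}.

\subsection{Uniqueness and an $L^2$ bound for differences}

\begin{lemma}\label{diff}
Let $\phi\in B_r$ and $T'\le T$. Let $v\in C_{T'}L^2$ satisfy \eqref{proj} for a given $n$, and assume that $\|v\|_{L^\infty_{T'}X^s}+\|v\|_{L^1_{T'}W}\le L$. Then
$$
\|S_n\phi-v\|_{L^\infty_{T'}L^2}\le C(r,L)\Big(\|\Pi_n(\phi-v(0))\|+n^{-1+\frac1s}\Big).
$$
\end{lemma}

\begin{proof}
Put $u_n=S_n\phi$, $z=u_n-\Pi_nv$ and $e=(1-\Pi_n)v$, so that $u_n-v=z-e$. Since $u_n\p_xu_n-vv_x=u_n(z-e)_x+(z-e)v_x$, we have
$$
z_t=Az-\Pi_n(u_nz_x+F),\qquad F=zv_x-ev_x-u_ne_x .
$$
By \eqref{tail}, $\|e\|_{H^{1,0}}\le Ln^{-1+\frac1s}$, and so
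$$
\|F\|\le\|v\|_W\|z\|+\big(\|v\|_W+\|u_n\|_W\big)Ln^{-1+\frac1s}.
$$
Lemma \ref{energy} and \eqref{bounds} conclude the proof.
\end{proof}

A solution $v$ on $[0,T']$ with $v(0)=u_0\in B_r$ satisfies \eqref{proj} for every $n$. By Lemma \ref{diff}, it is the limit of $S_nu_0$ in $C_{T'}L^2$. This proves uniqueness.

\subsection{Existence}\label{ex}
Let $u_0\in B_r$, and let $(\phi_n)$ be \emph{any} sequence in $B_r$ that converges to $u_0$ in $X^s$. Put $u_n=S_n\phi_n$.

For $k\ge n$, the function $u_k$ satisfies \eqref{proj}, because $\Pi_n\Pi_k=\Pi_n$. By Lemma \ref{diff}, $(u_n)$ is a Cauchy sequence in $C_TL^2$. Since it is bounded in $L^\infty_TH^{s,0}$, H\"older's inequality in frequency shows that it is Cauchy in $C_TH^{s_\alpha,0}$. Now apply \eqref{str} to $u_n-u_k$. The first factor on the right tends to zero, and the second is bounded by \eqref{bounds}. Hence there is a function $u$ such that
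\begin{equation}\label{conv}
u_n\to u\quad\text{in}\quad C_TH^{s_\alpha,0}\cap L^2_TW .
\end{equation}
By Fatou's lemma, $\|u(t)\|_{X^s}\lesssim r$ for all $t\in[0,T]$. As $s_\alpha>1$, \eqref{conv} implies that $u_k\p_xu_k\to uu_x$ in $L^1_TL^2$. We may thus let $k\to\infty$ in equation \eqref{proj} for $u_k$, with $n$ fixed. So $u$ is a solution with datum $u_0$. By uniqueness it does not depend on the sequence $(\phi_n)$, and we denote it by $Su_0$.

\subsection{Continuity in time and continuity of the flow map}

\begin{proposition}\label{strong}
If $\phi_n\in B_r$ and $\phi_n\to u_0$ in $X^s$, then $S_n\phi_n\to Su_0$ in $C_TX^s$.
\end{proposition}

\begin{proof}
We keep the notation of Subsection \ref{ex}, and put $Z_n=\Lambda u_n$ and $Z=\Lambda u\in L^\infty_TL^2$. It suffices to show that $(Z_n)$ is Cauchy in $C_TL^2$. We compare $Z_n$ with an average of $Z$. For $\e>0$, let
$$
M_\e=\frac1\e\int_0^\e\tau_h\,dh,\qquad Y=M_\e Z .
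$$
Since $\p_xM_\e=\e^{-1}\delta_\e$, we have $Y_x\in L^\infty_TL^2$.

\smallskip
\emph{The equation for $Y$.} By \eqref{leibniz} with $k=1$,
$$
M_\e\p_x(uZ)=\e^{-1}\delta_\e(uZ)=uY_x+(M_\e u_x)\,\tau_\e Z .
$$
Applying $M_\e\Lambda$ to \eqref{proj} and using \eqref{id}, we get for every $n$
\begin{equation}\label{Y}
\p_t\Pi_nY=A\Pi_nY-\Pi_n(uY_x+R_\e),
\end{equation}
where
$$
R_\e=(M_\e u_x)\,\tau_\e Z-M_\e(u_xZ)+M_\e R(u,u).
$$
For almost every $t$, the first two terms of $R_\e$ both tend to $u_xZ$ in $L^2$ as $\e\to0$. Indeed, $\tau_\e$ and $M_\e$ tend strongly to the identity on $L^2$, while $M_\e u_x\to u_x$ boundedly and almost everywhere. Since $\|R_\e\|\lesssim r\|u\|_W$, dominated convergence gives
\begin{equation}\label{fried}
R_\e\to R(u,u)\quad\text{in }L^1_TL^2\quad\text{as }\e\to0 .
\end{equation}
Moreover, $G=uY_x+R_\e$ belongs to $L^1_TL^2$. Solving \eqref{Y} and letting $n\to\infty$, we find $Y(t)=U(t)Y(0)-\int_0^tU(t-t')G(t')\,dt'$. Thus $Y\in C_TL^2$, and therefore $\Pi_nY\to Y$ in $C_TL^2$.

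\smallskip
\emph{Comparison.} By \eqref{Zn} and \eqref{Y}, the difference $z=Z_n-\Pi_nY$ satisfies $z_t=Az-\Pi_n(u_nz_x+F)$, with
$$
F=\big[u_n\Pi_nY_x-uY_x\big]+\big[R(u_n-u,u_n)+R(u,u_n-u)\big]+\big[R(u,u)-R_\e\big].
$$
We estimate the middle bracket by \eqref{R}, using $\|Z_n-Z\|\le\|z\|+\|\Pi_nY-Z\|$. With $b_n=C(\|u_n\|_W+\|u\|_W)$, this gives $\|F\|\le b_n\|z\|+g_n$, where
\begin{align*}
g_n={}&\|u_n\|_W\|(1-\Pi_n)Y_x\|+\|u_n-u\|_W\big(\|Y_x\|+Cr\big)\\
&+b_n\|\Pi_nY-Z\|+\|R(u,u)-R_\e\| .
\end{align*}
By \eqref{bounds}, $\|b_n\|_{L^2(0,T)}\lesssim r$. Fix $\e$ and let $n\to\infty$. The first line of $g_n$ tends to zero in $L^1(0,T)$, by \eqref{conv} and because $\Pi_nY_x\to Y_x$ in $L^2_TL^2$. Also $z(0)=\Pi_n(\Lambda\phi_n-Y(0))\to Z(0)-Y(0)$. Lemma \ref{energy} now yields
\begin{multline*}
\limsup_{n\to\infty}\|Z_n-M_\e Z\|_{L^\infty_TL^2}\\
\le C(r)\Big(\|(1-M_\e)Z(0)\|+\|(1-M_\e)Z\|_{L^2_TL^2}+\|R(u,u)-R_\e\|_{L^1_TL^2}\Big).
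\end{multline*}
The right-hand side tends to zero with $\e$, by dominated convergence and \eqref{fried}. Hence $(Z_n)$ is Cauchy in $C_TL^2$.
\end{proof}

Taking $\phi_n=u_0$ in Proposition \ref{strong} shows that $Su_0\in C_TX^s$.

Finally, let $\psi_j\to u_0$ in $X^s$, with $\psi_j\in B_r$. By the proposition applied to constant sequences, we can choose $n_1<n_2<\cdots$ such that
$$
\|S_{n_j}\psi_j-S\psi_j\|_{L^\infty_TX^s}\le1/j .
$$
Apply the proposition once more, with $\phi_n=\psi_j$ for $n_j\le n<n_{j+1}$. It gives $S_{n_j}\psi_j\to Su_0$, and therefore $S\psi_j\to Su_0$ in $C_TX^s$. The proof of Theorem \ref{main} is complete. \qed

\section{Final remarks}

The dispersion, and with it the threshold $s_\alpha$, enters only through Proposition \ref{refined}. The other estimates use only that $s>1$ and that $A$ is a skew-adjoint Fourier multiplier, bounded on each $\Pi_nL^2$.

We have not lowered $s_\alpha$, and our uniqueness class, like that of \cite{LPS}, includes the condition $u\in L^1_TW$. For $\alpha=2$, Guo and Molinet \cite{GM} remove this condition and reach lower regularity, using trilinear estimates in Bourgain spaces.

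\end{document}
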